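\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\overline H}
\newcommand{\bO}{\overline\Omega}
\newcommand{\uA}{\underline A}
\newcommand{\one}{\mathbf 1}

\title{\Large\bf Motor effect in several dimensions: the effective boundary condition and the limit of the steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

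\begin{document}
\maketitle

\begin{abstract}
We study the steady state of a Fokker--Planck system for motor proteins in a strictly convex domain of $\R^d$, $d\ge2$, with zero flux boundary conditions. The forces are arbitrary, periodic, and oscillate on the scale of the small diffusion. In every dimension we derive the effective Hamilton--Jacobi problem for the phase function. It contains a boundary Hamiltonian, which describes how the proteins slide along the wall, and a condition expressing the absence of flux. The phase is nontrivial if and only if the bulk velocity is nonzero, and the mass then concentrates on an Aubry set in the boundary.

In the plane we prove, with no genericity or nondegeneracy assumption, that the effective problem has a unique solution and that the whole family of phase functions converges to it. The mass goes to boundary points whose normals lie in a set of directions depending only on the medium.
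\end{abstract}

\noindent{\bf AMS Class. Numbers.} 35B25, 35B27, 49L25, 60F10, 92C05

\section{Introduction}

Motor proteins turn chemical energy into directed motion. In the usual description \cite{JAP}, a protein diffuses in a periodic potential, and chemical reactions switch it between conformations that feel different potentials. The protein may then drift even if no force acts on average. In a closed cell a drift shows up as an accumulation, and one wants to know when this happens and where.

We consider $I$ conformations with densities $n_i^\sg$ in a bounded domain $\Omega\subset\R^d$ with outer unit normal $\om(x)$. The diffusion coefficient $\sg$ is also the period of the medium. The steady state solves
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-\sg\Delta n_i^\sg-{\rm div}\big(n_i^\sg\,\nabla\psi_i(\frac x\sg)\big)+\frac1\sg\nu_{ii}(\frac x\sg)\,n_i^\sg=\frac1\sg\sum_{j\ne i}\nu_{ij}(\frac x\sg)\,n_j^\sg&\text{in }\Omega,\\[2mm]
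\big(\sg\nabla n_i^\sg+n_i^\sg\,\nabla\psi_i(\frac x\sg)\big)\cdot\om=0&\text{on }\p\Omega,
\end{array}\right.
\end{equation}
where the $\psi_i$ are the potentials, the $\nu_{ij}$ are the transition rates, and $\nu_{ii}=\sum_{j\ne i}\nu_{ji}$. The Krein--Rutman theorem gives a unique positive solution for which $N^\sg=\sum_in_i^\sg$ has unit mass. The concentration of $N^\sg$ as $\sg\to0$ is called the {\em motor effect}. It is measured by the phase functions
$$R_i^\sg=-\sg\ln n_i^\sg .$$

On an interval, and for fixed potentials with a suitable asymmetry, the motor effect was proved in \cite{CHK,HKM}. Perthame and Souganidis \cite{PS1} recovered and sharpened these results by passing to the limit in the phase functions. In \cite{PS2} they treated the scaling of \eqref{sys}, still on an interval, and showed that the mass goes to an endpoint when the effective Hamiltonian $\bH$ has nonzero slope $\bar v$ at the origin. In several dimensions, Mirrahimi and Souganidis \cite{MS} proved that in the whole space the mass travels with velocity $\bar v=\nabla\bH(0)$; see also \cite{PeS}. For scalar equations, Allaire and Piatnitski \cite{AP} solved the zero flux problem in a thin cylinder. In general domains, oscillating coefficients have been treated under Dirichlet conditions \cite{PR}, and Neumann conditions without oscillations \cite{PRR}. To our knowledge the limit of \eqref{sys} in a curved domain was not known, even for one equation.

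Two difficulties appear when $d\ge2$. First, a protein that reaches the wall stays within a distance of order $\sg$ from it and slides. Its final position is decided in this layer, where the medium is quasi-periodic and the process is not reversible. Second, the limiting Hamilton--Jacobi equation may have many solutions. On an interval the total flux vanishes pointwise, which selects one of them. For $d\ge2$ the flux is only divergence free.

Our results, for smooth strictly convex $\Omega$, are the following.
\begin{itemize}
\item[(i)] In every dimension, the limits of the $R_i^\sg$ solve an effective problem with a boundary Hamiltonian and a zero flux condition (Theorem \ref{th:main}).
\item[(ii)] In every dimension, the limits are nontrivial exactly when $\bar v\ne0$. The mass then concentrates on an Aubry set in the part of $\p\Omega$ that faces $\bar v$ (Theorem \ref{th:conc}).
\item[(iii)] For $d=2$ and {\em all} smooth periodic forces and positive rates, the $R_i^\sg$ converge to the unique solution of the effective problem. The Aubry set consists of the points whose normal lies in a set $Z$ that does not depend on $\Omega$ (Theorem \ref{th:plane}).
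\end{itemize}
For $d\ge3$ we obtain convergence of the whole family only under a condition on the Aubry set (Theorem \ref{th:select}). We do not know whether it always holds.

Several ideas come from elsewhere. The distinction between rational and irrational normals is basic in boundary homogenization with second order limits \cite{BDLS,GM,CK}, and our use of almost periods follows Ishii \cite{I}. The boundary Hamiltonian has the form of the flux limiters of \cite{IM}. Testing subsolutions from below goes back to \cite{BJ}. The Aubry set is defined in the manner of \cite{FS}, and the size of its quotient is the subject of \cite{FFR}. The selection of a quasi-potential by a balance between attractors is due to Freidlin and Wentzell \cite{FW}; see also \cite{Pu,GL}. The Lyapunov function of the last section imitates the scale function of a one-dimensional walk.

Section \ref{sec:eff} derives the effective problem. Section \ref{sec:conc} deals with concentration and selection, and Section \ref{sec:plane} with planar domains.

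\section{The effective problem}\label{sec:eff}

The following assumptions are in force throughout the paper:
\begin{equation}\label{as:dom}
d\ge2,\quad\Omega\text{ is bounded, smooth and convex, and $\p\Omega$ contains no segment,}
\end{equation}
\begin{equation}\label{as:coef}
\nabla\psi_i\text{ and }\nu_{ij}\text{ are smooth and $\Z^d$-periodic,}\quad\nu_{ij}>0\text{ for }i\ne j.
\end{equation}
Only the forces have to be periodic, so constant loads are allowed. A unit vector is {\em rational} if it is a multiple of an element of $\Z^d$. If $\om$ is irrational, the hyperplane $\om^\perp$ has dense image in $\T^d=\R^d/\Z^d$. By \eqref{as:dom}, only countably many points of $\p\Omega$ have a rational normal.

In the variable $y=x/\sg$, the adjoint of \eqref{sys} is the Neumann problem for
$$(\cL f)_i=\Delta f_i-\nabla\psi_i\cdot\nabla f_i+\sum_{j\ne i}\nu_{ji}(f_j-f_i).$$
It generates a switching diffusion, normally reflected at the boundary. We denote its position by $X_t$ and its starting state by $z=(y,i)$.

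For $p\in\R^d$, the bulk Hamiltonian $\bH(p)$ is the unique number for which
$$\cL(e^{p\cdot y}\chi_p)=\bH(p)\,e^{p\cdot y}\chi_p$$
has a positive periodic solution $\chi_p=(\chi_{p,i})_i$. The function $\bH$ is strictly convex and superlinear, and $\bH(0)=0$; see \cite{MS}. Since the eigenvalue is simple, $\bH$ and the normalized $\chi_p$ are smooth in $p$, with $\chi_0=1$. The {\em bulk velocity} is $\bar v=\nabla\bH(0)$.

To define the boundary Hamiltonian, fix a unit vector $\om$ and set
$$\Pi_\om=\{y\cdot\om\le0\},\qquad\Sigma_\om=\{-1\le y\cdot\om\le0\}.$$
For $\theta\in\T^d$, let $\E^\theta_z$ refer to the process reflected in $\Pi_\om$, with coefficients evaluated at $y+\theta$. Let $\overline M_t(\om,p)$ and $\underline M_t(\om,p)$ be the supremum and the infimum of
$$\E^\theta_z\big[e^{p\cdot(X_t-y)};\,X_t\in\Sigma_\om\big]$$
over all $\theta$ and all $z=(y,i)$ with $y\in\Sigma_\om$. We put
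\begin{equation}\label{defA}
A(\om,p)=\limsup_{t\to\infty}\frac1t\ln\overline M_t(\om,p),\qquad
\uA(\om,p)=\sup_{t\ge1}\frac1t\ln\underline M_t(\om,p).
\end{equation}
The function $A(\om,\cdot)$ is finite, and convex by H\"older's inequality. It depends only on the tangential part $p_T$ of $p$, and $A(\om,0)\le0$. Finally, let
$$\cH(x,p)=\left\{\begin{array}{ll}\bH(p)&\text{if }x\in\Omega,\\[1mm]\max\big(\bH(p),A(\om(x),p)\big)&\text{if }x\in\p\Omega.\end{array}\right.$$

The shift $\theta$ matters at rational normals. Take $d=I=2$, forces $-\nabla\psi_{1,2}=(1,\pm1)$ and rates $\nu_{12}=1+\frac12\sin2\pi y_1$, $\nu_{21}=1-\frac12\sin2\pi y_1$. Then $\bar v=(1,0)$. Against the wall $y_1=s$, the total density of the first coordinate is $e^{y_1-s}$, and integrating the equation for $n_1$ gives the sliding velocity
$$\frac12\int_{-\infty}^s e^{y_1-s}\sin2\pi y_1\,dy_1=\frac{\sin2\pi s-2\pi\cos2\pi s}{2(1+4\pi^2)}.$$
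It changes sign with the position of the wall, so it is not determined by $\bH$. This is why flat faces are excluded in \eqref{as:dom}.

\begin{definition}\label{def}
A {\em subsolution} is a Lipschitz function $u$ on $\bO$ such that
$$\bH(\nabla u)\le0\ \text{ a.e. in }\Omega,\qquad A(\om(x),\nabla_Tu)\le0\ \text{ a.e. on }\p\Omega,$$
where $\nabla_Tu$ is the gradient of $u|_{\p\Omega}$. A subsolution $R$ is a {\em zero flux solution} if, for every $\phi\in C^1(\bO)$ and $x\in\bO$, there is $\bar x\in\bO$ such that
\begin{equation}\label{Z}
\cH(\bar x,\nabla\phi(\bar x))\ge0\qquad\text{and}\qquad0\le\phi(x)-\phi(\bar x)\le R(x)-R(\bar x).
\end{equation}
\end{definition}

If $R-\phi$ has a strict global minimum at $x$, then $\bar x=x$. A zero flux solution is therefore a viscosity supersolution of $\cH=0$ up to the boundary, and solves $\bH(\nabla R)=0$ in $\Omega$. The additional inequality $\phi(\bar x)\le\phi(x)$ is what remains of the conservation of mass.

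Our first result is the following.

\begin{theorem}\label{th:main}
Every sequence $\sg\to0$ has a subsequence along which $R_1^\sg,\dots,R_I^\sg$ converge uniformly on $\bO$ to one function $R$. Every such limit is a zero flux solution with $\min R=0$.
\end{theorem}

We shall use four standard facts. Constants are always uniform in the shift and in the starting point.

\medskip\noindent{\bf(F1) Local convergence.} Consider a sequence of shifts, and of domains containing the origin that are half-spaces or translates of $\sg_k^{-1}\bO$ with $\sg_k\to0$. Along a subsequence the shifts converge, and the domains converge locally smoothly to a half-space or to $\R^d$. By the Schauder estimates and the uniqueness of bounded solutions, the laws of $X_t$ started at the origin converge too. These laws have positive densities. Since the domains are convex,
$$\exp\big(a(1+|X_t-X_0|^2)^{1/2}-C_at\big)$$
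is a supermartingale for every $a>0$. Hence the convergence holds against functions of exponential growth, and $\E\, e^{p\cdot(X_t-X_0)}\le Ce^{C|p|t}$ for $|p|\le1$.

\medskip\noindent{\bf(F2) Harnack inequalities} \cite{AGM,FP}. Consider a weakly coupled, uniformly elliptic system with bounded coefficients and off-diagonal coupling bounded below by a positive constant. A nonnegative solution in a ball of radius $2$ satisfies $u_i(y)\le Cu_j(y')$ for all $i,j$ and all $y,y'$ in the concentric unit ball. A nonnegative solution of the parabolic system for $t>0$ satisfies $u_i(t,y)\le C_ru_j(t+1,y')$ for $t\ge1$ and $|y-y'|\le r$. By even reflection in normal coordinates, both inequalities hold up to a Neumann boundary.

\medskip\noindent{\bf(F3) Change of shift.} In a fixed half-space, let $\mathcal D_t$ be the density of the law of the path on $[0,t]$ with shift $\theta$, with respect to the law with shift $\theta'$. By \eqref{as:coef} and Girsanov's formula, $\E^{\theta'}\mathcal D_t^{\,r}\le\exp(C_r|\theta-\theta'|^2t)$ for each $r>1$.

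\medskip\noindent{\bf(F4) Return to the layer.} Let $T_\Sigma$ be the entrance time in $\Sigma_\om$. Up to that time the process is not reflected, and $e^{p\cdot y-\bH(p)t}\chi_p$ gives a positive martingale. Hence, for $\lambda\le-\bH(p)$,
$$\E^\theta_z\big[e^{p\cdot(X_{T_\Sigma}-y)+\lambda T_\Sigma};\,T_\Sigma<\infty\big]\le\frac{\max\chi_p}{\min\chi_p},$$
and the right side is $1+O(|p|)$ for small $p$.

\medskip
The proof of Theorem \ref{th:main} rests on two lemmas, whose proofs we postpone. We write $P^\sg_Tf(x,i)=\E_{(x/\sg,i)}f(\sg X_T)$ for the semigroup in $\sg^{-1}\bO$.

\begin{lemma}\label{lem:A}
{\rm(a)} The function $\Lambda(\om,p)=\max(\bH(p),A(\om,p))$ is upper semicontinuous, and therefore so is $\cH$.

{\rm(b)} The function $\uA$ is lower semicontinuous and $\uA\le A$. If $\om$ is irrational, then $\uA(\om,\cdot)=A(\om,\cdot)$.
\end{lemma}

\begin{lemma}\label{lem:up}
Let $\phi\in C^1(\bO)$ satisfy $\cH(x,\nabla\phi(x))<\lambda$ on a compact set $F\subset\bO$. For every large $T$, and all $\sg$ small enough depending on $T$,
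$$P^\sg_Te^{\phi/\sg}\le e^{\lambda T}e^{\phi/\sg}\quad\text{on }F.$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{th:main}.} In the variable $y$, the functions $e^{\psi_i}n_i^\sg$ solve a cooperative system with Neumann conditions. On any ball of radius $2$ its coefficients are as in (F2), once each $\psi_i$ is normalized to vanish at the center. Chaining (F2) gives
$$|R_i^\sg(x)-R_j^\sg(x')|\le C(|x-x'|+\sg).$$
Since $N^\sg$ has unit mass, $\min R_i^\sg\to0$. This proves the compactness. Let $R$ be a limit. The rest of the proof uses the invariance of the steady state: for bounded $f=f(x)$,
\begin{equation}\label{inv}
\sum_i\int_\Omega n_i^\sg\,\big(P_T^\sg f(\cdot,i)-f\big)\,dx=0.
\end{equation}

We first show that $R$ is a subsolution. Let $x_0\in\p\Omega$ have an irrational normal and be a point of differentiability of $R|_{\p\Omega}$. Choose $\phi\in C^1(\bO)$ such that $(R-\phi)|_{\p\Omega}$ has a strict global minimum at $x_0$, and suppose that $A(\om(x_0),\nabla_TR(x_0))>0$. By Lemma \ref{lem:A}(b) and the inequality $\underline M_{kt}\ge\underline M_t^k$, there is $T$ with $\underline M_T(\om(x_0),\nabla\phi(x_0))\ge3$. Set
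$$f=e^{\phi/\sg}\,\one_{\{{\rm dist}(\cdot,\p\Omega)\le\sg\}}.$$
By (F1), there is a ball $B$ centered at $x_0$ on which $P_T^\sg f\ge2f$ for all small $\sg$. Otherwise a sequence of points tending to $x_0$ would give, in the limit, $\underline M_T\le2$. Now \eqref{inv} yields
$$\int_{\Omega\cap B}N^\sg f\le\int_{\Omega\setminus B}N^\sg f.$$
After applying $\sg\ln$, the left side tends to $(\phi-R)(x_0)$. The upper limit of the right side is at most $\max_{\p\Omega\setminus B}(\phi-R)$, which is smaller. This contradiction proves the boundary inequality.

At an interior point of differentiability we argue in the same way with $f=e^{\phi/\sg}$. Here we use that the process in $\R^d$ satisfies $\E\,e^{p\cdot(X_T-y)}\ge c\,e^{T\bH(p)}$, with $c$ independent of $T$.

Next suppose that \eqref{Z} fails for some $\phi$ and $x$. The set $\{\cH(\cdot,\nabla\phi)\ge0\}$ is compact. Hence it has an open neighborhood $O$, and there is $\eta>0$, such that
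\begin{equation}\label{gap}
\phi-R\le(\phi-R)(x)-\eta\quad\text{on }O\cap W,\qquad\text{where }W=\{\phi<\phi(x)+\eta\}.
\end{equation}
Put $f=e^{\phi/\sg}$ and $g=\min(f,e^{(\phi(x)+\eta)/\sg})$. By Lemma \ref{lem:up} we can fix $T$ so that $P_T^\sg f\le f/2$ outside $O$ for small $\sg$. Outside $W$ the function $g$ takes its maximal value, so $P_T^\sg g\le g$ there. Moreover $P_T^\sg g\le g/2$ on $W\setminus O$, and $P_T^\sg g\le Cg$ on $W\cap O$ by (F1). Applying \eqref{inv} to $g$, we obtain
$$\int_WN^\sg f\le C\int_{W\cap O}N^\sg f.$$
Since $W$ is a neighborhood of $x$ in $\bO$, this contradicts \eqref{gap} as $\sg\to0$. \qed

\medskip
We turn to the two lemmas.

\medskip\noindent{\bf Proof of Lemma \ref{lem:A}.} (a) Let $S_t(\om,p)$ be the supremum of $\E_z^\theta e^{p\cdot(X_t-y)}$ over all $\theta$ and all starting points in $\Pi_\om$. Let $S_t(p)$ be the same quantity for the process in $\R^d$. Both are submultiplicative in $t$, and $t^{-1}\ln S_t(p)\to\bH(p)$. By (F1), $S_t(p)\le S_t(\om,p)$, and $S_t$ is upper semicontinuous in $(\om,p)$. It is thus enough to show that
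\begin{equation}\label{growth}
\inf_{t>0}\frac1t\ln S_t(\om,p)=\lim_{t\to\infty}\frac1t\ln S_t(\om,p)=\Lambda(\om,p).
\end{equation}
The limit is clearly at least $\Lambda$. For the converse take $\lambda>\Lambda(\om,p)$. The strong Markov property at $T_\Sigma$ and (F4) give, from any starting point,
\begin{equation}\label{layer}
\E_z^\theta\big[e^{p\cdot X_t};\,X_t\in\Sigma_\om\big]\le Ce^{\lambda t}e^{p\cdot y}.
\end{equation}
Modify $e^{p\cdot y}\chi_p(y+\theta)$ inside $\Sigma_\om$ by replacing the coordinate $r=y\cdot\om$ with $h(r)$, where $h$ is smooth, $h(r)=r$ for $r\le-1$ and $h'(0)=0$. The resulting function $f$ satisfies the Neumann condition, is comparable to $e^{p\cdot y}$, and
$$\cL f\le\bH(p)f+Ce^{p\cdot y}\one_{\Sigma_\om}.$$
Duhamel's formula and \eqref{layer} give $S_t(\om,p)\le Ce^{\lambda t}$, which proves \eqref{growth}.

(b) By (F1), each $\underline M_t$ is positive and lower semicontinuous. Also $\underline M_t^k\le\underline M_{kt}\le\overline M_{kt}$. This gives the first two claims.

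Let $\om$ be irrational, $r>1$ and $\eta>0$. There is $\ell$ such that, for all $\theta,\theta'$, some $\xi\in\om^\perp$ with $|\xi|\le\ell$ satisfies $|\theta'+\xi-\theta|\le\eta$ in $\T^d$. A translation along the wall can be absorbed in the shift, so we only consider starting points $z,z'$ on the segment $[-1,0]\,\om$. Write $m_t(\theta,z,p)$ for the expectation defining $\overline M_t$ and $\underline M_t$. H\"older's inequality and (F3) give
$$m_t(\theta,z,p/r)\le m_t(\theta'+\xi,z,p)^{1/r}e^{C_r\eta^2t}.$$
Shifting the medium by $\xi$ amounts to moving the starting point by $\xi$. Hence, by (F2),
$$m_t(\theta'+\xi,z,p)\le C_{\ell,p}\,m_{t+1}(\theta',z',p)\qquad\text{for }t\ge1.$$
Take the supremum over $(\theta,z)$ and the infimum over $(\theta',z')$, and let $t\to\infty$. We find
$$A(\om,p/r)\le\uA(\om,p)/r+C_r\eta^2.$$
Let $\eta\to0$ and then $r\to1$. The claim follows from the continuity of $A(\om,\cdot)$. \qed

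\medskip\noindent{\bf Proof of Lemma \ref{lem:up}.} Let $s_t(x)$ be $S_t(\nabla\phi(x))$ for $x\in\Omega$ and $S_t(\om(x),\nabla\phi(x))$ for $x\in\p\Omega$. It is upper semicontinuous in $x$ and submultiplicative in $t$. Choose $\lambda'<\lambda$ with $\cH(\cdot,\nabla\phi)<\lambda'$ on $F$. By \eqref{growth}, each $x\in F$ has a neighborhood on which $s_t<e^{\lambda't}$ for some fixed $t$. On that neighborhood $s_T\le Ce^{\lambda'T}$ for all $T$. By compactness, $s_T<e^{\lambda T}$ on $F$ for all large $T$. Finally, if $x_\sg\to x\in F$, then (F1) gives
$$\limsup_{\sg\to0}\ e^{-\phi(x_\sg)/\sg}\,P_T^\sg e^{\phi/\sg}(x_\sg,i)\le s_T(x),$$
and the lemma follows. \qed

\section{Concentration and selection}\label{sec:conc}

Let $\cS$ be the set of subsolutions. Its elements are equi-Lipschitz, because $\bH$ is coercive. It contains the constants and is stable under maxima and minima. It is also stable under uniform limits, by convexity and Mazur's lemma, and hence under finite-valued suprema and infima of arbitrary families. In particular the {\em quasi-potential}
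$$V(x,x')=\sup\{u(x')-u(x):u\in\cS\}\ge0$$
satisfies $V(x,\cdot)\in\cS$.

The {\em Aubry set} $\cA\subset\bO$ is defined as follows. A point lies outside $\cA$ if it has a neighborhood $O$, and there is $\eta>0$, such that for every $\delta>0$ some $\phi\in C^1(\bO)$ satisfies
\begin{equation}\label{aubry}
\cH(\cdot,\nabla\phi)\le\delta\ \text{ on }\bO,\qquad\cH(\cdot,\nabla\phi)\le-\eta\ \text{ on }O.
\end{equation}
The set $\cA$ is compact. By upper semicontinuity, $x\notin\cA$ whenever some $\phi\in C^1(\bO)$ satisfies $\cH(\cdot,\nabla\phi)\le0$ with strict inequality at $x$.

The next theorem decides when the motor effect occurs.

\begin{theorem}\label{th:conc}
{\rm(a)} If $\bar v=0$, then $R_i^\sg\to0$ uniformly on $\bO$.

{\rm(b)} If $\bar v\ne0$, then
$$\emptyset\ne\cA\subset\Gamma=\{x\in\p\Omega:\bar v\cdot\om(x)\ge0\}.$$
Every weak limit of $N^\sg$ is supported in $\cA$. On each compact subset of $\bO\setminus\Gamma$ we have $N^\sg\le e^{-c/\sg}$ for some $c>0$ and all small $\sg$.
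\end{theorem}

To describe the zero flux solutions we introduce, for nonempty compact sets $U,U'\subset\cA$,
$$\mathcal E_R(U,U')=\min_{a\in U,\ a'\in U'}\big(R(a)+V(a,a')\big).$$

\begin{theorem}\label{th:select}
Every zero flux solution satisfies
\begin{equation}\label{rep}
R(x)=\min_{a\in\cA}\big(R(a)+V(a,x)\big)\qquad\text{for all }x\in\bO,
\end{equation}
and, for every partition of $\cA$ into two nonempty compact sets,
\begin{equation}\label{bal}
\mathcal E_R(U,U')=\mathcal E_R(U',U).
\end{equation}
Assume in addition that
\begin{equation}\label{sard}
(u_1-u_2)(\cA)\text{ has Lebesgue measure zero for all }u_1,u_2\in\cS.
\end{equation}
Then exactly one function $R$ satisfies \eqref{rep}, \eqref{bal} and $\min R=0$, and $R_i^\sg\to R$ uniformly as $\sg\to0$.
\end{theorem}

The function $u_1-u_2$ is $1$-Lipschitz for the pseudo-distance $V(a,a')+V(a',a)$. So \eqref{sard} holds if $\cA$ has zero length for it. This covers the usual hypothesis of \cite{FW} that there are finitely many classes.

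\begin{corollary}\label{cor:point}
If $\cA=\{a\}$, then $R_i^\sg\to V(a,\cdot)$ uniformly and $N^\sg\rightharpoonup\delta_a$. This is the case, in every dimension, if the forces and the rates are constant and $\bar v\ne0$. The point $a$ is then the one with normal $\bar v/|\bar v|$.
\end{corollary}

When the forces oscillate, $\bar v$ no longer locates the mass. Take $d=2$, $I=1$ and $\psi=\varphi(y_1)-F\cdot y$, with $\varphi$ periodic and $F_1,F_2>0$. Then $n^\sg$ is proportional to $e^{-\psi(x/\sg)}$ and concentrates at the point with normal $F/|F|$. On the other hand $\bar v=(\mu F_1,F_2)$, where $\mu>0$ tends to $0$ as the amplitude of $\varphi$ grows. The angle between $F$ and $\bar v$ can thus be as close to $\pi/2$ as we like.

We need two more lemmas, which are proved at the end of the section.

\begin{lemma}\label{lem:smooth}
For $u\in\cS$ and $\delta>0$ there is $\phi\in C^1(\bO)$ with $|\phi-u|\le\delta$ and $\cH(\cdot,\nabla\phi)\le\delta$ on $\bO$.
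\end{lemma}

\begin{lemma}\label{lem:back}
Let $\bar v\ne0$.

{\rm(a)} For every compact subset of $\{\om:\bar v\cdot\om<0\}$ there is $\eta>0$ such that $A(\om,p)<0$ for $\om$ in this set and $|p|\le\eta$.

{\rm(b)} There is $\eta>0$ such that $A(\om,-s\bar v)<0$ whenever $|\bar v\cdot\om|\le\eta$ and $0<s\le\eta$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{th:select}.} Let $R$ be a zero flux solution. We claim that, for all $u\in\cS$ and $x\in\bO$, there is $a\in\cA$ such that
\begin{equation}\label{ZA}
0\le u(x)-u(a)\le R(x)-R(a).
\end{equation}
In particular $\cA\ne\emptyset$. To see this, let $O$ be an open neighborhood of $\cA$. Cover $\bO\setminus O$ by finitely many of the neighborhoods in \eqref{aubry} and average the corresponding functions. By convexity we obtain $\eta>0$ and, for each $\delta>0$, a function $\phi^*$ with $\cH(\cdot,\nabla\phi^*)\le\delta$ on $\bO$ and $\cH(\cdot,\nabla\phi^*)\le-\eta$ outside $O$. For $\delta\le1$ these functions are equi-Lipschitz, with a constant independent of $O$.

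Let $\phi$ be given by Lemma \ref{lem:smooth}, and take $0<s<1$ and $\delta<s\eta$. The function $(1-s)\phi+s\phi^*$ has $\cH<0$ outside $O$, so the point $\bar x$ that \eqref{Z} associates with it lies in $O$. Letting $s\to0$ and shrinking $O$ to $\cA$, we obtain \eqref{ZA}.

For a nonempty compact set $U\subset\cA$, put
$$u_U=\min_{a\in U}\big(R(a)+V(a,\cdot)\big)\in\cS.$$
Since $R\in\cS$, we have $u_U\ge R$, with equality on $U$. Applying \eqref{ZA} to $u_\cA$ gives $u_\cA\le R$, which is \eqref{rep}.

Now let $(U,U')$ be a partition, $u=u_U$ and $c=\mathcal E_R(U,U')=\min_{U'}u$. If $u(x)<c$, the point $a$ in \eqref{ZA} has $u(a)<c$ and so belongs to $U$. Then $u(x)-R(x)\le u(a)-R(a)=0$. Thus $u=R$ on $\{u<c\}$. It follows that the Lipschitz function
$$w=\min(R,c)+(c-u)_+$$
equals $c$ on $\{u<c\}$ and $\min(R,c)$ elsewhere. Almost everywhere its gradient is $0$ or $\nabla R$, and likewise on $\p\Omega$, so $w\in\cS$. We have $w=c$ on $U$ and $w\le R$ on $U'$. Therefore, for $a\in U$ and $a'\in U'$,
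$$R(a')+V(a',a)\ge R(a')+w(a)-w(a')\ge c.$$
Hence $\mathcal E_R(U',U)\ge\mathcal E_R(U,U')$, and \eqref{bal} follows by symmetry.

Finally, let $R_1$ and $R_2$ satisfy \eqref{rep} and \eqref{bal}. They belong to $\cS$ by \eqref{rep}. Suppose that $R_1-R_2$ is not constant on $\cA$. By \eqref{sard} it omits on $\cA$ some value $\alpha$ between its minimum and its maximum there. The sets $U=\cA\cap\{R_1-R_2>\alpha\}$ and $U'=\cA\setminus U$ are compact and nonempty, and
$$\mathcal E_{R_1}(U,U')>\mathcal E_{R_2}(U,U')+\alpha=\mathcal E_{R_2}(U',U)+\alpha>\mathcal E_{R_1}(U',U).$$
This contradicts \eqref{bal}. So $R_1-R_2$ is constant on $\cA$, and on $\bO$ by \eqref{rep}. Existence and convergence follow from Theorem \ref{th:main}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{th:conc}.} If $\bar v=0$, strict convexity gives $\bH(p)>0$ for $p\ne0$. All subsolutions are then constant, and (a) follows from Theorem \ref{th:main}.

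Let $\bar v\ne0$, and choose orthonormal coordinates $x=(x_1,x')$ with $\bar v=|\bar v|e_1$. Let $\Omega'$ be the projection of $\Omega$ on the $x'$ variables. The set $\{x\in\p\Omega:\bar v\cdot\om(x)>0\}$ is a smooth graph $x_1=h(x')$ over $\Omega'$, and $\bar v\cdot\om=0$ exactly at the boundary points above $\p\Omega'$. For $\beta\in C_c^\infty(\Omega')$ and small $\eta>0$, put
$$u(x)=\eta\,\beta(x')^2\big(h(x')-x_1\big).$$
Then $\bar v\cdot\nabla u=-\eta|\bar v|\beta^2$ and $|\nabla u|\le C\eta|\beta|$. Since $\bH(p)\le\bar v\cdot p+C|p|^2$ near $0$, we get $\bH(\nabla u)\le-\frac12\eta|\bar v|\beta^2$. On $\Gamma$ both $u$ and $\nabla_Tu$ vanish, so $A(\om,\nabla u)\le0$ there. On the part of $\p\Omega\setminus\Gamma$ above the support of $\beta$, Lemma \ref{lem:back}(a) gives $A(\om,\nabla u)<0$. Thus $\cH(\cdot,\nabla u)\le0$ on $\bO$.

Given $x\notin\Gamma$, choose $\beta$ with $\beta(x')\ne0$. The inequality is then strict at $x$, so $x\notin\cA$. Moreover, \eqref{ZA} gives $R(x)\ge u(x)>0$ for every limit $R$. Together with Theorem \ref{th:main}, this yields the exponential bound.

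It remains to locate the weak limits. Let $O,\eta,\delta,\phi$ be as in \eqref{aubry}, and let $F\subset O$ be compact. By Jensen's inequality and Lemma \ref{lem:up}, for large $T$ and small $\sg$,
$$\frac{P_T^\sg\phi-\phi}{\sg T}\le\frac1T\ln\big(e^{-\phi/\sg}P_T^\sg e^{\phi/\sg}\big)\le2\delta-\frac\eta2\one_F .$$
Then \eqref{inv} gives $\limsup_{\sg\to0}\int_FN^\sg\le4\delta/\eta$, and $\delta$ is arbitrary. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor:point}.} The first claim follows from the two theorems. For constant coefficients the reflection does not affect the tangential motion, so $A(\om,p)\le\bH(p_T)$. Take $\phi=-\eta\,\bar v\cdot x$ with $\eta$ small. Then $\bH(\nabla\phi)<0$ and $A(\om,\nabla\phi)\le-\frac12\eta|\bar v_T|^2$. Hence $\bar v_T=0$ on $\cA$, and only one point of $\Gamma$ has this property. \qed

\medskip
We now prove the lemmas.

\medskip\noindent{\bf Proof of Lemma \ref{lem:smooth}.} The functions $\cH(x,\cdot)$ are convex and locally bounded uniformly in $x$, and hence locally Lipschitz uniformly in $x$. Call a relatively open set $O\subset\bO$ {\em admissible} if every $u\in\cS$ is the uniform limit on $O$ of smooth functions with $\cH(\cdot,\nabla\phi)\le\delta/2$ on $O$. By mollification, every interior point has an admissible neighborhood.

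We show that the same holds at a point $x_0\in\p\Omega$ with irrational normal $\om_0$. Flatten the boundary by a diffeomorphism with differential ${\rm Id}$ at $x_0$, and let $\tilde u$ be the function $u$ in the new coordinates. We have $\uA(\om(x),\nabla_Tu)\le0$ almost everywhere. By Lemma \ref{lem:A}(b), $\uA$ is lower semicontinuous and equals $A$ at $\om_0$. Since gradients are bounded, there is a neighborhood of $x_0$, independent of $u$, in which
$$\bH(\nabla\tilde u)\le\delta/6\ \text{ a.e.},\qquad A(\om_0,\nabla_T\tilde u)\le\delta/6\ \text{ a.e. on the wall.}$$
Mollify $\tilde u$ in the tangential variables. Both inequalities persist by Jensen's inequality, and the tangential gradient becomes continuous up to the wall. Then mollify in the normal variable, with a one-sided kernel and on a much smaller scale. The result $\tilde\phi$ is smooth up to the wall and satisfies $\bH(\nabla\tilde\phi)\le\delta/6$ everywhere and $\Lambda(\om_0,\nabla\tilde\phi)\le\delta/5$ on the wall. Return to the original coordinates. By Lemma \ref{lem:A}(a), we have $\cH\le\delta/2$ on a smaller neighborhood of $x_0$, again independent of $u$. This neighborhood is admissible.

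The set $E$ of points with no admissible neighborhood is therefore compact and countable, and so is $u(E)$. Choose a smooth function $\gamma$ on $\R$ with $0\le\gamma'\le1$, $\gamma'=0$ near $u(E)$, and $|\gamma(s)-s|\le\delta/2$. By convexity $\gamma\circ u\in\cS$. It is constant near each point of $E$, where it needs no smoothing because $\cH(x,0)=0$.

Cover $\bO$ by finitely many sets that are admissible or on which $\gamma\circ u$ is constant. Let $(\zeta_k)$ be a subordinate partition of unity and let $\phi_k$ be the local approximations of $\gamma\circ u$. For $\phi=\sum\zeta_k\phi_k$ we have
$$\nabla\phi=\sum\zeta_k\nabla\phi_k+\sum(\phi_k-\gamma\circ u)\nabla\zeta_k.$$
The last sum can be made arbitrarily small, and convexity concludes the proof. \qed

\medskip
Both here and in the next section we use a renewal criterion. Suppose that, for starting points in $\Sigma_\om$, we have a stopping time $\rho$ with $X_\rho\in\Sigma_\om$ on $\{\rho<\infty\}$. Suppose also that, for some $\lambda>0$ and $\gamma<1$,
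\begin{equation}\label{renew}
\E_z^\theta\big[e^{q\cdot(X_\rho-y)+\lambda\rho};\rho<\infty\big]\le\gamma,\qquad
\E_z^\theta\big[e^{q\cdot(X_t-y)};X_t\in\Sigma_\om,\ t<\rho\big]\le Ce^{-\lambda t}.
\end{equation}
Then $A(\om,q)\le-\lambda$. Indeed, by the strong Markov property, the finite number $M=\sup_{s\le t}e^{\lambda s}\overline M_s(\om,q)$ satisfies $M\le C+\gamma M$.

\medskip\noindent{\bf Proof of Lemma \ref{lem:back}.} We first show that there is $\tau_0>0$ such that
\begin{equation}\label{out}
0<\tau\le\tau_0,\quad q\perp\om,\quad|q|\le\tau_0\tau,\quad\bH(q+\tau\om)<0\qquad\Longrightarrow\qquad A(\om,q)<0.
\end{equation}
For $D>1$, let $T_D$ be the first time at which $X\cdot\om=-D$, and let $\rho$ be the first entrance in $\Sigma_\om$ after $T_D$. In each unit of time, the depth $D$ is reached with probability at least $c_D>0$. So $T_D$ has an exponential tail. By the supermartingale in (F1) and H\"older's inequality, so has $|X_{T_D}-y|$. Hence, for small $|q|$ and $\lambda>0$,
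$$\E\,e^{q\cdot(X_{T_D}-y)+\lambda T_D}\le1+C_D(|q|+\lambda).$$
If also $\lambda\le-\bH(q+\tau\om)$, then (F4) with $p=q+\tau\om$ bounds the corresponding factor for the interval $[T_D,\rho]$ by $(1+C\tau)e^{-\tau(D-1)}$. Fix $D=C+3$, so that this is at most $e^{-2\tau}$. For small $\tau_0$ and $\lambda$ the first factor is at most $e^\tau$. This is the first condition in \eqref{renew}.

If $X_t\in\Sigma_\om$ and $t<\rho$, then $t<T_D$. The second condition therefore follows from the Cauchy--Schwarz inequality, (F1) and the tail of $T_D$, for small $\tau_0$ and $\lambda$. This proves \eqref{out}.

If $\bar v\cdot\om<0$, then \eqref{out} with $q=0$ gives $\Lambda(\om,\tau\om)<0$ for small $\tau$. By upper semicontinuity, $\Lambda(\om',\tau\om'+p)<0$ for $(\om',p)$ near $(\om,0)$, and so $A(\om',p)<0$. Part (a) follows by compactness.

If $\bar v\cdot\om=0$, take $q=-\tau^{3/2}\bar v$. For small $\tau$ we have $\bH(q+\tau\om)\le-\tau^{3/2}|\bar v|^2+C\tau^2<0$, so $A(\om,q)<0$ by \eqref{out}. Since $\bH(q)<0$ as well, $\Lambda(\om',q)<0$ for $\om'$ near $\om$. Part (b) follows by convexity, the inequality $A(\om',0)\le0$, and compactness. \qed

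\section{Planar domains}\label{sec:plane}

In this section $d=2$. We define the set of {\em rest directions}
$$Z=\{\om\in S^1:\ \bar v\cdot\om>0\ \text{ and }\ A(\om,p)\ge0\text{ for all }p\}.$$
It depends only on the forces and the rates. One may think of $Z$ as the normals of the walls against which the protein is pressed without sliding.

Our main result is the following.

\begin{theorem}\label{th:plane}
Let $d=2$ and assume only \eqref{as:dom} and \eqref{as:coef}. There is exactly one zero flux solution $R$ with $\min R=0$, and, for every $i$,
$$-\sg\ln n_i^\sg\longrightarrow R\quad\text{uniformly on }\bO\quad\text{as }\sg\to0.$$
If $\bar v=0$, then $R=0$. If $\bar v\ne0$, then $Z$ is compact and nonempty,
\begin{equation}\label{AZ}
\cA=\{x\in\p\Omega:\om(x)\in Z\},
\end{equation}
and $R$ is determined by \eqref{rep}, \eqref{bal} and $\min R=0$.
\end{theorem}

Combining this with Theorem \ref{th:conc}, we obtain the analogue of the Dirac masses of \cite{PS1,PS2}.

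\begin{corollary}
Let $d=2$ and $\bar v\ne0$. Every weak limit of $N^\sg$ is supported in $\{x\in\p\Omega:\om(x)\in Z,\ R(x)=0\}$. If this set is a single point $a$, then $N^\sg\rightharpoonup\delta_a$.
\end{corollary}

The set $Z$ is not assumed to be finite, or even to have measure zero. What makes the theorem unconditional is that $A(\om,\cdot)$ has no flat piece at the level zero.

\begin{lemma}\label{lem:flat}
If $\om\in Z$ is irrational, then $A(\om,p)>0$ whenever $p_T\ne0$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{th:plane}.} The case $\bar v=0$ was settled in the proof of Theorem \ref{th:conc}. Let $\bar v=|\bar v|e_1\ne0$, and let $x_1=h(x_2)$, $x_2\in\Omega'$, be the graph introduced there. Its endpoints $x^\pm$ are the two points where $\bar v\cdot\om=0$.

We begin with \eqref{AZ}. If $\om(x)\in Z$, then $\cH(x,\cdot)\ge0$, so $x\in\cA$. Since $\cA\subset\Gamma$, it remains to show that a point $x^0\in\Gamma$ with $\om(x^0)\notin Z$ is not in $\cA$.

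Suppose first that $x^0\ne x^\pm$, and write $\om^0=\om(x^0)$. The vector $e_2$ is not normal at $x^0$. By convexity there is a sign $\epsilon$ such that $A(\om^0,s\epsilon e_2)<0$ for all small $s>0$. Also $\bH(s(\epsilon e_2-\om^0))<0$ for small $s>0$, so that $\Lambda(\om^0,s(\epsilon e_2-\om^0))<0$. By upper semicontinuity and convexity there is $s_0>0$ such that
\begin{equation}\label{slide}
A(\om(x),s\epsilon e_2)<0\qquad\text{for $0<s\le s_0$ and $x\in\p\Omega$ near $x^0$.}
\end{equation}
Choose $\beta\in C_c^\infty(\Omega')$ supported close to $x_2^0$, with $\epsilon\beta\ge0$ and $\beta(x^0_2)\ne0$. If $x^0=x^\pm$, take $\beta=0$.

Next choose $\zeta\in C_c^\infty(\Omega';[0,1])$ equal to $1$ on the support of $\beta$, and such that Lemma \ref{lem:back}(b) applies at all boundary points where $\zeta(x_2)<1$. For small $\eta>0$ put
$$\phi(x)=\eta\,\big(k(x_2)-x_1\big),\qquad k'=\zeta h'+\beta.$$
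Since $\bar v\cdot\nabla\phi=-\eta|\bar v|$, we have $\bH(\nabla\phi)<0$ on $\bO$. On the graph, $\nabla\phi$ has the same tangential part as $\eta(\beta e_2-(1-\zeta)e_1)$. By \eqref{slide} and Lemma \ref{lem:back}(b), $A(\om,\nabla\phi)\le0$ there, with strict inequality where $\beta\ne0$. Near $x^\pm$ we have $\nabla\phi=-\eta e_1$, and $A(\om,\nabla\phi)<0$ by Lemma \ref{lem:back}(b). The rest of $\p\Omega$ is covered by Lemma \ref{lem:back}(a). Thus $\cH(\cdot,\nabla\phi)\le0$, with strict inequality at $x^0$, and $x^0\notin\cA$.

This proves \eqref{AZ}. As $\om:\p\Omega\to S^1$ is a homeomorphism, $Z$ is compact and nonempty.

Now let $u\in\cS$. At almost every point of $\cA$, with respect to arc length, the normal is irrational and $A(\om,\nabla_Tu)\le0$. By Lemma \ref{lem:flat}, $\nabla_Tu=0$ almost everywhere on $\cA$. For $u_1,u_2\in\cS$, the area formula on the curve $\p\Omega$ then gives
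$$|(u_1-u_2)(\cA)|\le\int_\cA|\nabla_T(u_1-u_2)|=0.$$
So \eqref{sard} holds, and Theorem \ref{th:select} applies. \qed

\medskip
It remains to prove the lemma. The ergodic theorem shows that, if moving in one direction along the wall is costly, it is costly for almost every shift. The difficulty is to exclude traps for the exceptional shifts. This is where we use that the wall is one-dimensional.

\medskip\noindent{\bf Proof of Lemma \ref{lem:flat}.} Let $\om$ be irrational with $\bar v\cdot\om>0$. Suppose that $A(\om,q\xi)\le0$ for a unit vector $\xi\perp\om$ and some $q>0$. We shall find $\kappa'>0$ with $A(\om,\kappa'\xi)<0$, so that $\om\notin Z$. We write $\Sigma=\Sigma_\om$ and $s(y)=y\cdot\xi$. All starting points are in $\Sigma$.

\smallskip\noindent{\em Step 1. The chain of returns.} For small $\gamma>0$ we have $\bH(-\gamma\om)<0$. The martingale of (F4) with $p=-\gamma\om$ then shows that the process returns to $\Sigma$ almost surely. Let $\rho_0=0$, let $\rho_{j+1}$ be the first time $t\ge\rho_j+1$ with $X_t\in\Sigma$, and let $Y_j=s(X_{\rho_j})$. Choose $\kappa_0\in(0,1]$ with $\bH(-\gamma\om\pm\kappa_0\xi)\le-\kappa_0$. By (F1) and (F4),
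$$\E\,e^{\kappa_0(\rho_1+|Y_1-Y_0|)}\le C,\qquad\PP(Y_1-Y_0\le-1)\ge c.$$

For $L\ge1$ put
$$J=\min\{j:|Y_j-Y_0|\ge L\},\qquad\Xi=Y_J-Y_0.$$
Any $\lceil2L\rceil$ consecutive steps of size at most $-1$ force an exit. Hence $\E J\le e^{CL}$, and $J$ and $\rho_J$ have exponential tails, with constants depending on $L$. Also, for $r\ge L$, summing over the last step gives $\PP(\Xi>r)\le C\,\E J\,e^{-\kappa_0(r-L)}$. Therefore, with $C_1$ independent of $L$,
\begin{equation}\label{exit}
\PP(\Xi\le-L)\ge e^{-C_1L},\qquad\PP(\Xi>r)\le e^{C_1L-\kappa_0r}\quad\text{for }r\ge0.
\end{equation}

\smallskip\noindent{\em Step 2. Typical shifts.} Since $\om$ is irrational, we can choose $\ell\in[\frac12,1]$ such that the translation by $\ell\xi$ is ergodic on $\T^2$. Let $T_k$ be the entrance time in $\Sigma\cap\{|s-k\ell|\le1\}$. With $z_0=(0,1)$ and $0\le\delta\le1$, put
$$a_k^\delta(\theta)=-\ln\E_{z_0}^\theta\big[e^{-\delta T_k};\,T_k<\infty\big].$$
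The strong Markov property and (F2) give $0\le a_k^\delta\le Ck$ and
$$a_{k+m}^\delta(\theta)\le a_k^\delta(\theta)+a_m^\delta(\theta+k\ell\xi)+C_0,$$
with $C_0$ independent of $\delta$. By the subadditive ergodic theorem \cite{K}, for almost every $\theta$,
$$\frac{a_k^\delta(\theta)}k\longrightarrow\alpha_\delta=\inf_k\frac1k\int_{\T^2}(a_k^\delta+C_0)\,d\theta.$$

Let $\delta>0$. Since $A(\om,q\xi)\le0$, the integral $\int_0^\infty e^{-\delta t}\overline M_t(\om,q\xi)\,dt$ is finite. During $[T_k,T_k+2]$ the process spends an expected time at least $c$ in $\Sigma\cap\{s\ge k\ell-2\}$. The integral is therefore at least $c\exp(qk\ell-a_k^\delta(\theta))$, and so $\alpha_\delta\ge q\ell$. By monotone convergence, $\alpha_0=\inf_{\delta>0}\alpha_\delta\ge q\ell$.

Summing over $k$, we see that for almost every $\theta$ and all large $L$, the process started at $z_0$ ever visits $\Sigma\cap\{s\ge L\}$ with probability at most $e^{-qL/2}$. By (F2), moving the starting point within $\Sigma\cap\{0\le s\le\mu L\}$ multiplies this probability by at most $e^{C(1+\mu L)}$. Fix $\mu\in(0,\frac12)$ with $C\mu\le q/8$. We conclude that the measure of
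$$G_L=\Big\{\theta\in\T^2:\ \sup_{0\le s(y)\le\mu L}\PP_z^\theta(\Xi>0)<e^{-qL/4}\Big\}$$
tends to $1$ as $L\to\infty$. By (F3) and the tail of $\rho_J$, the supremum is continuous in $\theta$. Hence $G_L$ is open.

\smallskip\noindent{\em Step 3. A Lyapunov function for every shift.} Choose $\vartheta\in(0,\frac12]$ with $\vartheta C_1\le q/16$, and put
$$\kappa=\frac{\vartheta\kappa_0}2,\qquad K=1+\frac{C_1+q}\mu.$$
These constants do not depend on $L$. Fix $L$ large, in particular so that $|\T^2\setminus G_L|<\kappa/(2K)$. For an arbitrary $\theta$, set
$$B=\{t\in\R:\theta+t\xi\notin G_L\},\qquad g(s)=\exp\int_0^s(\kappa-K\one_B(t))\,dt,\qquad F(s)=\int_{-\infty}^sg.$$
The linear flow in the direction $\xi$ is uniquely ergodic and $\T^2\setminus G_L$ is closed. Hence $|B\cap[s,s']|\le\frac\kappa{2K}(s'-s)+C$ for all $s\le s'$, uniformly in $\theta$. It follows that
\begin{equation}\label{gF}
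c\,e^{\kappa(s'-s)/2}\le\frac{g(s')}{g(s)}\le e^{\kappa(s'-s)}\quad\text{for }s\le s',\qquad\frac g\kappa\le F\le Cg.
\end{equation}

Start from a point with $s(y)=s$, and let $p_+=\PP(\Xi>0)$. Interpolating between the bound $p_+$ and \eqref{exit}, we get
$$\PP(\Xi>r)\le p_+^{1-\vartheta}e^{\vartheta(C_1L-\kappa_0r)}\le p_+^{1/2}e^{qL/16}e^{-2\kappa r}.$$
Consequently
\begin{align*}
\E F(s+\Xi)-F(s)&\le\int_0^\infty\PP(\Xi>r)\,g(s+r)\,dr-\PP(\Xi\le-L)\int_{s-L}^sg\\
&\le\kappa^{-1}p_+^{1/2}e^{qL/16}g(s)-\PP(\Xi\le-L)\int_{s-L}^sg.
\end{align*}

There are two cases. If $[s-\mu L,s]\not\subset B$, then $p_+<e^{-qL/4}$ by the definition of $G_L$. The first term is then at most $\kappa^{-1}e^{-qL/16}g(s)$, and the subtracted term is at least $g(s)/4$.

If $[s-\mu L,s]\subset B$, then $g\ge e^{(K-1)(\mu L-1)}g(s)$ on $[s-\mu L,s-\mu L+1]$. By \eqref{exit}, the subtracted term is at least $e^{qL-K}g(s)$, while the first term is at most $\kappa^{-1}e^{qL/16}g(s)$.

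For large $L$, the difference is at most $-g(s)/8$ in both cases. By \eqref{gF}, there is $\eta>0$, independent of $\theta$ and of the starting point, such that
$$\E F(s+\Xi)\le(1-\eta)F(s).$$

\smallskip\noindent{\em Step 4. Conclusion.} Repeat the exit procedure $m$ times. Let $\rho^*$ be the final time and $\Xi^*$ the total displacement. The ratio $Q=F(s+\Xi^*)/F(s)$ satisfies $\E Q\le(1-\eta)^m$. By \eqref{gF}, $e^{\kappa\Xi^*/2}\le C(Q+Q^{1/2})$, with $C$ independent of $m$. We can therefore fix $m$ so that $\E\,e^{\kappa\Xi^*/2}\le\frac12$. Jensen's inequality then gives
$$\E\,e^{2\kappa'\Xi^*}\le2^{-4\kappa'/\kappa}<1\qquad\text{for }0<\kappa'\le\kappa/4.$$
The time $\rho^*$ has an exponential tail. Choose $\kappa'$ small, and then $\lambda>0$ small. By the Cauchy--Schwarz inequality and (F1), both conditions in \eqref{renew} hold for the stopping time $\rho^*$ and the vector $\kappa'\xi$. Hence $A(\om,\kappa'\xi)\le-\lambda<0$. \qed

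\end{document}
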